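\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Z}{\bm{Z}}
\renewcommand{\P}{{\rm P}}
\newcommand{\E}{{\rm E}}

\title{Complete criteria for recoverability of causal effects under multivariable missingness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether the average causal effect (ACE) can be recovered from incomplete data depends on the missingness directed acyclic graph (m-DAG). Zhang and colleagues studied ten canonical m-DAGs without unmeasured common causes of the missingness indicators, and left two conjectures. We consider every point-exposure m-DAG with any number of incomplete variables, any arrows from variables to indicators, and any pattern of unmeasured common causes among the indicators. In this class we give a necessary and sufficient graphical condition for recovering any joint, marginal or conditional distribution, and one for recovering the ACE of a multi-level exposure. For a binary exposure we give necessary and sufficient conditions both when the indicators have no unmeasured common cause and when one is shared by all of them; in the latter case arrows between indicators are also allowed. It follows that the ACE is non-recoverable in m-DAGs G and H, as conjectured, and that an unmeasured common cause destroys recoverability in m-DAGs B and C. The second conjecture is false for m-DAG E: the ACE can have a closed-form expression although the exposure causes its own missingness.
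\end{abstract}

\section{Introduction}
A quantity is recoverable if the distribution of the incomplete data determines it under the assumptions of an m-DAG \cite{MPT,MP}. Moreno-Betancur and colleagues \cite{MB} introduced ten canonical m-DAGs, labelled A to J, for point-exposure studies. Zhang and colleagues \cite{Zhang} examined the ACE in these graphs after deleting the unmeasured common cause $\bm W$ of the missingness indicators. They reported recoverability in A--C and non-recoverability in D--F, I and J. They conjectured non-recoverability in G and H. They also conjectured that E, F and I remain non-recoverable when no individual confounder causes its own missingness. Later results for particular graphs cover auxiliary variables \cite{Zhang26}, and conditional effects together with counterexamples for the ACE \cite{Zuo}.

The general theory has mainly concerned joint distributions. Mohan and Pearl \cite{MP} gave a criterion for graphs with no edges between indicators. Tian \cite{Tian} gave a sound algorithm allowing unmeasured variables, and left open its completeness and the treatment of conditional and causal queries. Further algorithms appear in \cite{BNSR,GN}, and sufficient conditions for non-recoverability in \cite{Ext}. The complete criterion of Nabi and colleagues \cite{NBS} concerns the joint distribution of the variables \emph{and} their indicators, which can be non-recoverable when the ACE is recoverable. To our knowledge, no necessary and sufficient condition for the ACE has been available, even in the point-exposure setting.

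This paper aims to (1) characterise the recoverable distributions in a general class of m-DAGs, (2) characterise recoverability of the ACE, and (3) settle the outstanding questions about the canonical m-DAGs. Section 2 states the general results, Section 3 applies them to the canonical m-DAGs, and Section 4 discusses their scope. Proofs are in the Appendix.

\section{Recoverability of the ACE in general m-DAGs}
\subsection{Notation, definitions and assumptions}
The set $V$ of substantive variables consists of an exposure $X$, an outcome $Y$, confounders $\Z$, and possibly auxiliary variables such as mediators. Each variable $j$ in a subset $I\subseteq V$ is incomplete and has an indicator $M_j$, equal to 1 when $j$ is missing. We write $M_B=0$ when all variables in $B$ are observed. We assume the following.
\begin{enumerate}
\item State spaces are finite. The distribution $p$ of $V$ is strictly positive and otherwise unrestricted, and $\P(M_V=0\mid v)>0$ for all $v$.
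\item The parents of an indicator are any substantive variables and any of the unmeasured variables $W_1,\dots,W_k$. These have no parents, have only indicators as children, and have unrestricted state spaces.
\item Indicators have no children. (Proposition \ref{arrows} relaxes this.)
\end{enumerate}
The two settings of \cite{Zhang} are \emph{no $\bm W$} ($k=0$) and \emph{common $\bm W$} (one unmeasured parent of all indicators). Under consistency and exchangeability given $\Z$,
\[
ACE=\sum_z p(z)\tau(z),\qquad \tau(z)=\E(Y\mid X=1,z)-\E(Y\mid X=0,z).
\]
A quantity is \emph{recoverable} if it has the same value in any two compatible models with the same observed-data distribution. For the ACE, the number of exposure levels is fixed. All other state spaces are arbitrary unless we specify them.

For $B\subseteq V$, let $\pa(B)$ be the set of substantive variables with an arrow into the indicator of some member of $B$. The \emph{closure} $\cl(B)$ is the smallest set $B'\supseteq B$ with $\pa(B')\subseteq B'$. Join two incomplete variables when their indicators share an unmeasured parent. A non-empty subset of $I$ is \emph{connected} if it induces a connected subgraph, and the \emph{components} of $B$ are those of $B\cap I$.

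\begin{definition}
A \emph{trap} is a connected set $C$ with $C\subseteq\pa(C)$.
\end{definition}

A one-element trap is a variable that causes its own missingness. A larger trap is a group of variables that does so collectively. The union of all traps is found in polynomial time, by repeatedly deleting any variable that is not a parent of an indicator in its current component.

\subsection{Results for distributions and for the ACE}
\begin{theorem}\label{dist}
Let $S,T\subseteq V$ be disjoint, with $S\neq\emptyset$. Then $p(v_S\mid v_T)$ is recoverable if and only if $\pa(C)\subseteq T$ for every trap $C\subseteq\cl(S\cup T)$. When this fails, there is a counterexample in which each variable has at most three values.
\end{theorem}

In particular, $p(v_S)$ is recoverable exactly when $\cl(S)$ contains no trap. The two ingredients of the ACE, $p(y\mid x,z)$ and $p(z)$, are therefore recoverable exactly when the following hold, respectively.
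\begin{enumerate}
\item[(R1)] Every trap $C\subseteq\cl(\Z\cup\{X,Y\})$ has $\pa(C)\subseteq\Z\cup\{X\}$.
\item[(R2)] $\cl(\Z)$ contains no trap.
\end{enumerate}

\begin{theorem}\label{ace}
If (R1) and (R2) hold, the ACE is recoverable. They are also necessary if $X$ has at least three levels, or if $X$ is binary and $X\notin\pa(X)$.
\end{theorem}

\subsection{Results for a binary exposure}
A binary exposure that causes its own missingness behaves differently. Call a connected set $A\subseteq I\setminus\{X\}$ \emph{tied} if $X\in\pa(A)$ and $A\cup\{X\}$ is connected.

\begin{theorem}\label{binary}
Let $X$ be binary and $V=\Z\cup\{X,Y\}$. The ACE is recoverable if there is no trap. It is non-recoverable if some trap $C$ has $X\notin C$ or $Y\in\pa(C)$. In the remaining case, let $C$ be the union of all traps, which is itself a trap.
\begin{enumerate}
\item[(a)] If there is no tied set, the ACE is recoverable if and only if there is no connected $A\subseteq I\setminus\{X\}$ with $X,Y\in\pa(A)$ and $A\subseteq\pa(A)\cup\pa(C)$.
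\item[(b)] The ACE is non-recoverable if there is a tied set $A\subseteq\Z$, or if there is a tied set and $Y\in\pa(V)$.
\end{enumerate}
\end{theorem}

This gives a full classification in both settings of \cite{Zhang}.

\begin{corollary}\label{two}
Let $X$ be binary and $V=\Z\cup\{X,Y\}$.
\begin{enumerate}
\item[(i)] With no $\bm W$, the ACE is non-recoverable if and only if at least one of the following occurs:
\begin{itemize}
\item the outcome or a confounder causes its own missingness;
\item $X\to M_X\leftarrow Y$;
\item $X\to M_X\leftarrow Z_j$ and $X\to M_{Z_j}\leftarrow Y$ for some confounder $Z_j$.
\end{itemize}
\item[(ii)] With common $\bm W$, the ACE is recoverable if and only if (R1) and (R2) hold. Equivalently, draw $i\Rightarrow j$ whenever $i\in\pa(j)$. The ACE is recoverable if and only if no directed cycle can be reached from $Y$ and no confounder can be reached from a directed cycle. Loops count as cycles, and paths may have length zero.
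\end{enumerate}
\end{corollary}

\begin{proposition}\label{arrows}
With common $\bm W$, allow any acyclic set of arrows between indicators. Redefine $\pa(B)$ as the set of substantive variables having a directed path to the indicator of a member of $B$, with only indicators as intermediate nodes. Then Theorems \ref{dist}, \ref{ace} and \ref{binary} and Corollary \ref{two}(ii) remain true.
\end{proposition}

\section{Application to the canonical m-DAGs}
Write $\bm Z_1$ and $\bm Z_2$ for the complete and incomplete confounders, with one indicator for $\bm Z_2$. In every canonical m-DAG, $\bm Z_1$ is a parent of all indicators. The graphs differ in four groups of arrows:
\begin{center}
\begin{tabular}{ll}
(1) $X\to M_{\bm Z_2},M_Y$ and $\bm Z_2\to M_X,M_Y$; & (3) $Y\to M_X,M_{\bm Z_2}$;\\
(2) $X\to M_X$ and $\bm Z_2\to M_{\bm Z_2}$; & (4) $Y\to M_Y$.
\end{tabular}
\end{center}
Table \ref{tab} gives the classification. Its ``general'' columns follow from Corollary \ref{two}, and its ``binary'' columns are proved in Section \ref{canon}.

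\begin{table}[ht]
\centering
\caption{Recoverability of the ACE of a binary exposure. ``Binary'' means that $Y$ and $\bm Z_2$ are also single binary variables.}\label{tab}
\begin{tabular}{llccccc}
\toprule
 & & Reported in \cite{Zhang} & \multicolumn{2}{c}{General} & \multicolumn{2}{c}{Binary}\\
m-DAG & Arrows & No $\bm W$ & No $\bm W$ & Common $\bm W$ & No $\bm W$ & Common $\bm W$\\
\midrule
A & none & Yes & Yes & Yes & Yes & Yes\\
B & 1 & Yes & Yes & No & Yes & No\\
C & 1, 3 & Yes & Yes & No & Yes & No\\
D & 2 & No & No & No & Yes & Yes\\
E & 1, 2 & No & No & No & No & No\\
F & 2, 3 & No & No & No & No & No\\
G & 1, 4 & Conjectured no & No & No & No & No\\
H & 1, 3, 4 & Conjectured no & No & No & No & No\\
I & 1, 2, 3 & No & No & No & No & No\\
J & all & No & No & No & No & No\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{m-DAGs G and H.} The first conjecture holds, even for binary variables.

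\paragraph{m-DAGs B and C.} With common $\bm W$, the set $\{X,\bm Z_2\}$ is a trap. The ACE is then non-recoverable although no variable causes its own missingness.

\paragraph{m-DAG D.} The non-recoverability argument in \cite[Section A.6]{Zhang} uses a single binary confounder, and in that case the ACE is in fact recoverable. The argument overlooks that $p(z_2)$ may be undetermined only at distributions where it is irrelevant to the ACE. The reported conclusion is correct once the confounder can take three values.

\paragraph{Confounders that do not cause their own missingness.} Give each incomplete confounder its own indicator, suppose that none causes its own missingness, and omit $\bm W$. By Corollary \ref{two}(i), the second conjecture is true for F and I but false for E. For E there is an explicit expression. Put
\begin{gather*}
\mu_x(z)=\E(Y\mid x,z,M_V=0),\qquad m(z)=\E(Y\mid z,M_{\Z}=M_Y=0),\\
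o(z)=\P(z,M_{\Z}=M_Y=0),\qquad e(x,z)=\prod_{j\in I\setminus\{X\}}\P(M_j=0\mid x,z_{\Z\setminus\{j\}},M_{I\setminus\{j\}}=0).
\end{gather*}
All four are functions of the observed-data distribution, and
\begin{equation}\label{formula}
ACE=\sum_z o(z)\left\{\frac{m(z)-\mu_0(z)}{e(1,z)}+\frac{\mu_1(z)-m(z)}{e(0,z)}\right\}.
\end{equation}
Indeed, $\mu_x(z)=\E(Y\mid x,z)$ and $e(x,z)=\P(M_{\Z}=M_Y=0\mid x,z)$. With $a_x=p(x,z)e(x,z)$, we have $o=a_0+a_1$ and $om=a_0\mu_0+a_1\mu_1$. Hence $o(m-\mu_0)=a_1\tau$ and $o(\mu_1-m)=a_0\tau$, which gives (\ref{formula}).

\section{Discussion}
\subsection{Theoretical work}
The recovery step in Lemma \ref{peel} is in the spirit of Tian's factorisation over components \cite{Tian}. The main new content is the converse, and the analysis of binary exposures. Our counterexamples use parity constructions of the kind familiar from causal identification \cite{SP}. Lemma \ref{real} is an explicit local version, for these graphs, of the dimension theorem of Evans \cite{Evans}.

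In Theorem \ref{binary}(a) and formula (\ref{formula}), the outcome acts as a shadow variable for the exposure. Shadow-variable arguments are well established, usually under a rank or completeness condition \cite{DH,YWD,CMB}. Zuo and colleagues \cite{Zuo} observed that a null conditional effect can remain identified when such a condition fails. Here no rank condition is needed, because the strata in which it fails contribute nothing to the ACE.

\subsection{Strengths and limitations}
The criteria apply to any number of variables and can be read from the graph. One case of the binary-exposure problem is not classified here. In it, $X\in\pa(X)$, (R2) fails, tied sets exist but all contain $Y$, and $Y$ is a parent of no indicator. This cannot happen with no $\bm W$ or with common $\bm W$. We also do not treat auxiliary variables together with a binary exposure that causes its own missingness, beyond the sufficiency in Theorem \ref{ace}.

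Arrows between indicators without a common $\bm W$, and unmeasured common causes of a variable and an indicator, lie outside our class. Finally, non-recoverability is a worst-case statement. Restrictions on $p$, or rank conditions, can restore identification.

\subsection{Conclusion}
Traps determine which distributions are recoverable in this class of m-DAGs. They also determine recoverability of the ACE, with additional recoverable cases when a binary exposure causes its own missingness.

\appendix
\section{Appendix \textit{(Proofs of the recoverability results)}}
\subsection{Notation and preliminary results}
For $B\subseteq V$, put
\[
g_B(v)=\P(M_B=0\mid v),\qquad o_B(v_B)=\P(v_B,M_B=0)=\sum_{v_{V\setminus B}}p(v)g_B(v).
\]
Primes refer to a second model, and $[\,\cdot\,]$ is the indicator of a statement. The sign of a binary value is $\chi(a)=2a-1$, and $\xi=\chi(x)$. On $\{0,1,2\}$ let $u=(1,-2,1)$, so that $\sum_s u(s)f(s)=0$ for every affine $f$.

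\begin{lemma}\label{basic}
(i) $g_B=\prod_D g_D$ over the components $D$ of $B$, and $g_D$ depends only on $v_{\pa(D)}$. (ii) Two models have the same observed-data distribution if and only if $o_B=o'_B$ for all $B\subseteq V$.
\end{lemma}
\begin{proof}
Indicators in different components share no unmeasured parent, which gives (i). Each $o_B$ is observable. Conversely, inclusion--exclusion gives
\[
\P(v_B,M_B=0,\text{ all other variables missing})=\sum_{B'\supseteq B}(-1)^{|B'\setminus B|}\sum_{v_{B'\setminus B}}o_{B'}.\qedhere
\]
\end{proof}

Let $K(B)$ be the union of the traps contained in $B$.

\begin{lemma}\label{peel}
Let $D$ be a component of $B$ with $\pa(D)\subseteq B$. For $j\in D\setminus\pa(D)$, the ratio $\rho=g_{D\setminus\{j\}}/g_D$ is recoverable. Moreover, $g_D/g_{K(D)}$ is recoverable.
\end{lemma}
\begin{proof}
We have $g_{B\setminus\{j\}}=\rho g_B$, and $\rho$ depends only on variables in $B\setminus\{j\}$. Hence $o_{B\setminus\{j\}}=\rho\sum_{v_j}o_B$, which determines $\rho$.

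For the second claim, use induction on $|D|$. If $D$ is a trap there is nothing to prove. Otherwise choose $j\in D\setminus\pa(D)$; it belongs to no trap inside $D$. Each component $D'$ of $D\setminus\{j\}$ is a component of $B\setminus\{j\}$ with $\pa(D')\subseteq B\setminus\{j\}$. So $g_D/g_{K(D)}=\rho^{-1}\prod_{D'}g_{D'}/g_{K(D')}$ is recoverable.
\end{proof}

Call a family of functions $(\varphi_B)_{B\subseteq V}$ \emph{admissible} if it has the two properties in Lemma \ref{basic}(i). For connected $D$ and positive $f(v_{\pa(D)})$, the family $\varphi_B=f^{[D\subseteq B]}$ is admissible. So are products and quotients of such families.

\begin{lemma}\label{real}
Fix the state spaces. If an admissible family is sufficiently close to 1, some compatible missingness mechanism has $g_B=2^{-|B\cap I|}\varphi_B$ for all $B$, with all missingness patterns having positive probability.
\end{lemma}
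\begin{proof}
Write $\zeta_j=1-2M_j$ and $\zeta_B=\prod_{j\in B}\zeta_j$. Fix a connected $D$ and a small function $c_D(v_{\pa(D)})$. We first construct compatible signs $(\zeta_j)_{j\in D}$ with $\E(\zeta_D\mid v)=c_D$ and $\E(\zeta_B\mid v)=0$ for $\emptyset\ne B\subsetneq D$. For $|D|=1$ this is immediate.

Otherwise take a spanning tree of $D$ and a root vertex. For each tree edge, an unmeasured parent of its two ends carries a fair sign and a label. The label is uniform on the $n$ possible values of $v_{\pa(D)}$, and all these variables are independent. Call $j$ active if its edges all have the same label $a$, and $a$ agrees with $v$ on $\pa(j)$. Let $\zeta_j$ be the product of the signs on its edges and a private random sign. The private sign has mean $0$ if $j$ is inactive, mean $1$ if $j$ is an active non-root, and mean $n^{|D|-1}c_D(a)$ if $j$ is the active root.

In $\zeta_B$, for $\emptyset\ne B\subsetneq D$, some edge sign occurs exactly once, so the mean is zero. In $\zeta_D$ the edge signs cancel. All vertices are active exactly when all labels equal $v_{\pa(D)}$, which has probability $n^{-(|D|-1)}$. Thus $\E(\zeta_D\mid v)=c_D$.

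Run these constructions independently for all connected $D$. Let each $j$ privately choose, uniformly, a connected set containing it, and use its sign from that construction. Let $\kappa_D>0$ be the probability that all members of $D$ choose $D$. Then, for $A\subseteq I$,
\[
2^{|A|}g_A=\sum_{B\subseteq A}\E(\zeta_B\mid v)=\sum_{\mathcal F}\prod_{D\in\mathcal F}\kappa_Dc_D,
\]
where $\mathcal F$ runs over families of disjoint connected subsets of $A$. For connected $A$, the right side is $1+\kappa_Ac_A$ plus a polynomial, without constant term, in the $c_D$ with $D\subsetneq A$. We can therefore solve $2^{|A|}g_A=\varphi_A$ recursively. Each solution $c_A$ depends only on $v_{\pa(A)}$ and tends to zero as $\varphi\to1$. Disconnected sets follow by factorisation, and pattern probabilities are close to $2^{-|I|}$.
\end{proof}

A counterexample can now be specified by $p,p'$ and admissible families $\varphi,\varphi'$ close to 1 such that
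\begin{equation}\label{equiv}
\sum_{v_{V\setminus B}}(p'\varphi'_B-p\varphi_B)=0\qquad\text{for every }B\subseteq V.
\end{equation}
The case $B=\emptyset$ shows that $p'$ sums to one. Below, $\varepsilon,\eta,\theta$ are sufficiently small positive numbers, and variables not mentioned are independent fair binary variables.

\subsection{Recoverability of distributions}
On $\{0,1,2\}$ put $\gamma=(1-\eta,1,1+\eta)$ and $d=u/\gamma$. Then
\begin{equation}\label{orth}
\textstyle\sum u=\sum u\gamma=\sum d\gamma=0,\qquad \sum d>0.
\end{equation}

\begin{lemma}\label{forest}
Let $C$ be a trap, $C\subseteq H\subseteq\pa(C)$ and $H\subseteq J\subseteq V$. Let $R\subseteq J$ be non-empty. Suppose each $j\in J\setminus R$ has a successor $n(j)\in J$ with $j\in\pa(n(j))$, and that following successors always leads to $R$.

Let the variables in $J\setminus R$ be ternary, with $u_j=u$ and $d_j=d$. Let all others be binary, with $u_j=d_j=\chi$. Write $u_H=\prod_{j\in H}u_j(v_j)$ and $d_J=\prod_{j\in J}d_j(v_j)$. For any function $b$ of $v_{V\setminus J}$, the distributions
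\[
p\propto1+\varepsilon b\,d_J/u_H,\qquad p'=p(1+\theta u_H)
\]
can produce the same observed-data distribution.
\end{lemma}
\begin{proof}
Take $\varphi_B=\prod_{j\in J\setminus R}\gamma(v_j)^{[n(j)\in B]}$ and $\varphi'_B=\varphi_B(1+\theta u_H)^{-[C\subseteq B]}$. If $C\subseteq B$, the summand in (\ref{equiv}) vanishes. Otherwise it is proportional to
\[
u_H\varphi_B+\varepsilon b\,d_J\varphi_B.
\]
By (\ref{orth}), or by $\sum\chi=0$, the first term vanishes on summing over any variable in $C\setminus B$. For the second, choose $j\in J\setminus B$ with the fewest steps to $R$. Either $j\in R$, and summing over $v_j$ gives the factor $\sum\chi=0$, or $n(j)\in B$, and it gives the factor $\sum d\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dist}]
Let $B=\cl(S\cup T)$. Then $o_B=p(v_B)g_B$, so Lemma \ref{peel} recovers $p(v_B)g_{K(B)}$. If every trap in $B$ has its parents in $T$, then $g_{K(B)}$ depends only on $v_T$. Summing over $v_{B\setminus(S\cup T)}$ and normalising over $v_S$ gives $p(v_S\mid v_T)$.

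Conversely, let $C\subseteq B$ be a trap and $w\in\pa(C)\setminus T$. Apply Lemma \ref{forest} with $H=C\cup\{w\}$, $J=B$, $R=S\cup T$ and $b=1$. Successors exist by the definition of closure, by following shortest paths to $R$. By (\ref{orth}),
\begin{equation}\label{delta}
p'(v_R)-p(v_R)=c_1[H\subseteq R]\,u_H+c_2u_R
\end{equation}
with $c_1,c_2>0$. This is positive when all coordinates equal 1. It sums to zero over $v_S$, since $H\subseteq R$ implies $w\in S$. Thus $p'(v_T)=p(v_T)$, but the conditional distributions differ.
\end{proof}

\subsection{Recoverability of the ACE}
We use the following device. To \emph{encode} $s\in\{0,1,2\}$ in a non-empty set $J$ of confounders, make these variables ternary and, given everything else, uniform subject to having sum $s$ modulo 3. Summing over any one of them then amounts to summing over $s$.

The next three lemmas use a binary exposure. Any counterexample extends to more exposure levels by splitting a level at random, with the missingness mechanism ignoring the split. This changes neither ACE.

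\begin{lemma}\label{R1}
If (R1) fails, the ACE is non-recoverable.
\end{lemma}
\begin{proof}
Use the preceding construction with $S=\{Y\}$ and $T=\Z\cup\{X\}$. The variable $w\in H$ is the outcome or an auxiliary variable. The difference (\ref{delta}) has the form $\chi(y)\Gamma(x,z)$ with $\Gamma\not\equiv0$.

Give $w$ one extra value, at which $u_w=0$ and $\gamma=1$. Add the same positive mass to $p$ and $p'$ at each point having this value, and renormalise. The identity $p'=p(1+\theta u_H)$ persists and $p'-p$ is only rescaled, so (\ref{equiv}) still holds. The two models have the same $p(x,z)$. By the choice of added mass, $\pi(z)=\P(X=1\mid z)$ can be any function with values in $(0,1)$. The ACEs differ by a positive multiple of
\[
\sum_z\left\{\frac{\Gamma(1,z)}{\pi(z)}-\frac{\Gamma(0,z)}{1-\pi(z)}\right\}.
\]
This is non-zero for some $\pi$, because the functions $1/\pi(z)$ and $1/(1-\pi(z))$ of $\pi$ are linearly independent.
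\end{proof}

In the remaining constructions of this section and the next, $p'=ph$ with $h$ a function of $(x,z)$. Thus $\tau'=\tau$, and the ACEs differ by $\sum_z\{p'(z)-p(z)\}\tau(z)$.

\begin{lemma}\label{Ztrap}
If some trap $C$ is contained in $\Z$, the ACE is non-recoverable.
\end{lemma}
\begin{proof}
Encode $s$ in $C$, and let $Y$ be binary. Take $p(x,y,s)\propto1+sxy$, $h=1+\varepsilon u(s)$, $\varphi_B=1$ and $\varphi'_B=h^{-[C\subseteq B]}$. If $C\not\subseteq B$, we sum over $s$, and (\ref{equiv}) holds because $p$ is affine in $s$. Here $p(s)\propto4+s$ and $\tau(s)=s/(4+2s)$. The ACEs differ by a positive multiple of $\sum_su(s)(4+s)\tau(s)=-1/6$.
\end{proof}

\begin{lemma}\label{tied}
The ACE is non-recoverable if either (i) $X\in\pa(X)$ and some tied set $A$ is contained in $\Z$, or (ii) $X\notin\pa(X)$ and $X$ belongs to a trap $C\subseteq\Z\cup\{X\}$.
\end{lemma}
\begin{proof}
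In case (ii), let $A$ be a component of $C\setminus\{X\}$ with $X\in\pa(A)$; this is a tied set. Encode $s$ in $J=A$ in case (i), and in $J=C\setminus\{X\}$ in case (ii). Let $Y$ be binary, with
\[
\begin{array}{c|ccc|ccc}
 &\multicolumn{3}{c|}{8\,p(x,s)}&\multicolumn{3}{c}{\E(Y\mid x,s)}\\
 &s=0&s=1&s=2&s=0&s=1&s=2\\\hline
x=0&1&1&2&1/2&1/2&1/2\\
x=1&1&2&1&1/2&5/8&1/4
\end{array}
\]
Then $(X,Y)$ is uniform, both given $s=0$ and given $s\ne0$. Let $\varphi_B=1+\varepsilon\xi$ if $A\subseteq B$ and $X\notin B$, and $\varphi_B=1$ otherwise. This is admissible because $A$ and $A\cup\{X\}$ are connected.

In case (i), take $h=1+\varepsilon\xi$ and $\varphi'_B=h^{-[X\in B]}$. The summand in (\ref{equiv}) vanishes if $X\in B$ or $A\subseteq B$. Otherwise we sum over $s$ and $x$, and $\sum_x\xi p(x,y)=0$.

In case (ii), take $h=1+\varepsilon\xi$ for $s\ne0$ and $h=1-3\varepsilon\xi$ for $s=0$, so that $p'(x,y)=p(x,y)$. Let $\varphi'_B=h^{-[C\subseteq B]}$. There are three cases in (\ref{equiv}).
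\begin{itemize}
\item If $C\subseteq B$, the summand vanishes.
\item If $J\not\subseteq B$, sum over $s$. What remains is zero, or is $-\varepsilon\xi p(x,y)$ with $x$ still to be summed.
\item If $J\subseteq B$ and $X\notin B$, the summand is zero for $s\ne0$. For $s=0$ it is $-4\varepsilon\xi p$, which sums to zero over $x$.
\end{itemize}
In both (i) and (ii), $\tau=(0,1/8,-1/4)$ and the ACEs differ by $3\varepsilon/64$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ace}]
Sufficiency follows from Theorem \ref{dist}. For necessity, by Lemma \ref{R1} we may assume that (R1) holds and that $\cl(\Z)$ contains a trap $C$. Then $C\subseteq\Z\cup\{X\}$. Lemma \ref{Ztrap} applies if $X\notin C$, and Lemma \ref{tied}(ii) applies if $X\in C$ and $X\notin\pa(X)$.

It remains to treat a ternary $X$ with $X\in\pa(X)$ and $X\in\cl(\Z)$. Choose a shortest sequence $X=j_0,j_1,\dots,j_m\in\Z$ with $j_i\in\pa(j_{i+1})$. Apply Lemma \ref{forest} with $C=H=\{X\}$, $J=\{j_0,\dots,j_m\}$ and $R=\{j_m\}$. Take $b=1$ if $Y\in J$, and $b=y$ otherwise. Summing out the auxiliary variables gives
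\[
p(x,y,z)\propto1+r\beta(y),\qquad r=\varepsilon'\chi(z_{j_m})/\gamma(x),
\]
where $\varepsilon'>0$. Here $\beta=d$ if $Y\in J$, and $\beta(y)=y$ otherwise.

In both cases $\sum_y\beta(y)>0$ and $\sum_y(y-\bar y)\beta(y)\ne0$, where $\bar y$ is the average of the outcome levels. The second fact makes $\E(Y\mid x,z)$ strictly monotone in $r$. Since $\gamma(0)\ne\gamma(1)$, the product $\chi(z_{j_m})\tau(z)$ is non-zero with constant sign. The first fact and (\ref{orth}) show that $p'(z)-p(z)$ is a positive multiple of $\chi(z_{j_m})$. Hence the ACEs differ.
\end{proof}

\subsection{Recoverability of the ACE for a binary exposure}
The opening assertions of Theorem \ref{binary} follow from Theorem \ref{dist} and Lemmas \ref{R1} and \ref{Ztrap}. From now on every trap contains $X$, their union is $C$, and $Y\notin\pa(C)$.

\begin{proof}[Proof of sufficiency in Theorem \ref{binary}(a)]
Take two models with the same observed-data distribution, and put $T=\pa(C)\setminus\{X\}\subseteq\Z$. Lemma \ref{peel} gives $pg_C=p'g'_C$. Therefore $p'=p\{1+a(x,v_T)\}$ for some function $a$, and $\tau'=\tau$. On strata $v_T=t$ with $a(0,t)=a(1,t)=0$, we have $p'(z)=p(z)$. Fix any other stratum. It suffices to show that $\tau=0$ on it.

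Call $B$ \emph{balanced} if $T\subseteq B\subseteq V\setminus\{X\}$, $g'_B=g_B$, and $\sum_xpg_Ba=0$ at every point of the stratum.

The set $B_0=V\setminus\{X\}$ is balanced. Indeed, no component $D$ of $B_0$ contains a trap. If $X\notin\pa(D)$, Lemma \ref{peel} applied to $B_0$ recovers $g_D$. If $X\in\pa(D)$, then $D$ is a component of $V$ because it is not tied, and the lemma applied to $V$ recovers $g_D$. So $g'_{B_0}=g_{B_0}$, and $o'_{B_0}=o_{B_0}$ gives the required sum. In particular, $a(0,t)$ and $a(1,t)$ are both non-zero.

We claim that if $B$ is balanced and $D$ is a component of $B$ with $\pa(D)\subseteq B\cup\{X\}$, then on the stratum $g_D|_{x=1}/g_D|_{x=0}$ does not depend on $y$. We use induction on $|D|$. The claim is clear unless $X,Y\in\pa(D)$. In that case the hypothesis of (a) provides $j\in D\setminus(\pa(D)\cup T)$. As $D$ is not tied, it is a component of $B\cup\{X\}$. By Lemma \ref{peel}, $\rho=g_{D\setminus\{j\}}/g_D$ is the same in both models.

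Put $B'=B\setminus\{j\}$, so that $g'_{B'}=g_{B'}=\rho g_B$. Equality of $o_{B'}$ and $o'_{B'}$, together with the balance of $B$, yields
\[
0=\sum_{v_{B_0\setminus B'}}\sum_xpg_B\,\rho\,a
=a(1,t)\,(\rho|_{x=1}-\rho|_{x=0})\sum_{v_{B_0\setminus B'}}(pg_B)|_{x=1}.
\]
The two factors come outside the sum because $B_0\setminus B'$ is disjoint from $T\cup\pa(D)$. The last sum is positive, so $\rho$ does not depend on $x$ on the stratum. Hence $B'$ is balanced. Each component of $D\setminus\{j\}$ is a component of $B'$ with parents in $B'\cup\{X\}$. Applying the induction hypothesis to these components proves the claim, since $g_D=g_{D\setminus\{j\}}/\rho$.

Finally, the balance of $B_0$ gives
\[
\frac{p(1,y,z)}{p(0,y,z)}=-\frac{a(0,t)\,g_{B_0}|_{x=0}}{a(1,t)\,g_{B_0}|_{x=1}}.
\]
By the claim, this does not depend on $y$. Thus $p(y\mid 1,z)=p(y\mid0,z)$, and $\tau(z)=0$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{binary}(a)]
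Let $A$ be a set of the excluded kind. Choose $j\in A$ with $Y\in\pa(j)$; then $j\ne Y$. Put
\[
J_1=(C\setminus\{X\})\cup(A\cap\pa(C)),\qquad J_2=A\setminus(\pa(C)\cup\{Y\}).
\]
These are disjoint sets of confounders with $J_1\subseteq\pa(C)$ and $J_2\subseteq\pa(A)$. Also $J_1\ne\emptyset$, because $A$ is not a trap. Encode $s$ in $J_1$. Let the variables in $J_2$ be binary, and let $\sigma$ be the product of their signs ($\sigma=1$ if $J_2=\emptyset$).

Let $Y\in\{0,1,2\}$, and define functions of $y$ by $\kappa=(0,-\eta-\eta^2,\eta)$ and $\lambda=(1,1,1+\eta)$. Put $q=1+s[y=0]$ and $f=1+x\sigma\kappa(y)$. Take
\[
p\propto qf,\qquad h=1+\varepsilon\xi u(s),\qquad
\varphi_B=\lambda^{[j\in B]}(\lambda f)^{-[A\subseteq B]},\qquad
\varphi'_B=\varphi_Bh^{-[C\subseteq B]}.
\]
For $C\not\subseteq B$, the summand in (\ref{equiv}) is proportional to $\xi u(s)qf\varphi_B$. If $J_1\not\subseteq B$, it sums to zero over $s$. Otherwise $X\notin B$, and there are two possibilities.
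\begin{itemize}
\item If $A\subseteq B$, then $f\varphi_B=1$ and the sum over $x$ vanishes.
\item If $A\not\subseteq B$, summing over $x$ leaves $u(s)q\sigma\kappa\lambda^{[j\in B]}$. If $J_2\not\subseteq B$, this sums to zero over $\sigma$. Otherwise $A\setminus B=\{Y\}$ and $j\in B$, and we use $\sum_yq\kappa\lambda=0$.
\end{itemize}
This proves (\ref{equiv}). Since $\sum_yq\kappa=-\eta^2$, the difference $p'(z)-p(z)$ is a negative multiple of $u(s)\sigma$. Moreover,
\[
\tau(z)=\frac{3+\sigma(\eta-\eta^2)}{3+s-\sigma\eta^2}-\frac3{3+s}=\frac{\sigma\eta}{3+s}+O(\eta^2).
\]
As $\sum_su(s)/(3+s)=1/30$, the ACEs differ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{binary}(b)]
By Lemma \ref{tied}, we may assume that $X\in\pa(X)$, that a tied set $A$ contains $Y$, and that $Y\in\pa(j)$ for some $j$. This $j$ is a confounder, since no trap has $Y$ as a parent. Let all variables be binary, and let $\sigma$ be the product of the signs over $J=(A\setminus\{Y\})\cup\{j\}$. Put $\lambda(y)=1+\eta y$ and $\beta=\chi/(2\lambda)$. Take $p\propto1+\xi\sigma\beta(y)$, $h=1+\varepsilon\xi$ and
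\[
\varphi_B=\lambda^{[j\in B]}h^{[A\subseteq B]-[A\cup\{X\}\subseteq B]},\qquad
\varphi'_B=\lambda^{[j\in B]}h^{-[X\in B]}.
\]
The summand in (\ref{equiv}) vanishes if $X\in B$ or $A\subseteq B$. Otherwise, summing over $x$ leaves a multiple of $\sigma\beta\lambda^{[j\in B]}$. This sums to zero over $\sigma$ if $J\not\subseteq B$. If $J\subseteq B$, then $Y\notin B$, $j\in B$, and $\sum_y\beta\lambda=0$.

Now $p'(z)-p(z)$ is a positive multiple of $\sigma\{\beta(0)+\beta(1)\}$, and $\tau(z)$ is a positive multiple of $\sigma\{\beta(1)-\beta(0)\}$. Both are non-zero, so the ACEs differ.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
With no $\bm W$, connected sets are singletons and none is tied, so (i) follows from Theorem \ref{binary}.

For (ii), sufficiency is Theorem \ref{ace}. For necessity, we may assume that every trap contains $X$, that none has $Y$ as a parent, and that (R2) fails. Then $X\in\cl(\Z)$. So either $X\in\pa(j)$ for a confounder $j$, or $X\in\pa(Y)$ and $Y\in\pa(\Z)$. With common $\bm W$, the set $\{j\}$ or $\{Y\}$ is tied, and Theorem \ref{binary}(b) applies.

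Finally, a trap is now a non-empty set in which each member has a $\Rightarrow$-successor. Every trap thus contains a cycle reachable from any given member. Conversely, a cycle together with any path of incomplete variables leading into it is a trap. This gives the second formulation.
\end{proof}

\subsection{Canonical m-DAGs with binary variables}\label{canon}
The positive entries for A--C follow from Theorem \ref{dist}. A counterexample remains valid when arrows or $\bm W$ are added. Write $z$ for the binary incomplete confounder. In the three counterexamples, $p'=ph$ and $\varphi=1$.

\paragraph{m-DAGs F--J.} There is a trap $C=\{X\}$ or $C=\{Y\}$ with $X,Y\in\pa(C)$. Take $p$ uniform, $h=1+\varepsilon\xi\chi(y)$ and $\varphi'_B=h^{-[C\subseteq B]}$. Summing over either $x$ or $y$ removes the perturbation, so (\ref{equiv}) holds. The ACEs are $0$ and $\varepsilon$.

\paragraph{m-DAG E.} Take $(X,\bm Z_2)$ uniform, $\E(Y\mid x,z)=1/2+x\chi(z)/4$, $h=1+\varepsilon(1-x)\chi(z)$ and $\varphi'_B=h^{-[\bm Z_2\in B]}$. Then $\sum_zp(h-1)=0$, which gives (\ref{equiv}). The ACEs are $0$ and $\varepsilon/8$.

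\paragraph{m-DAGs B and C with common $\bm W$.} Take $p(x,z)\propto1+\xi\chi(z)/3$, any outcome distribution with $\tau(0)\ne\tau(1)$, and $h=1+\varepsilon\xi$. Set $\varphi'_B=1/h$ if $B$ contains $Y$ or $\bm Z_2$. If $B\cap I=\{X\}$, set $\varphi'_B=\{1-3\varepsilon\chi(z)\}/(1-\varepsilon^2)$, whose mean given $x$ is $1/h$. Then (\ref{equiv}) holds, and the ACEs differ by $\varepsilon\{\tau(1)-\tau(0)\}/6$.

\paragraph{m-DAG D, with or without $\bm W$.} By Theorem \ref{dist}, $p(z_1)$ is recoverable. Within each stratum of $\bm Z_1$, so are $\E(Y\mid x,z)$, $\E(Y\mid x)$, $\E(Y\mid z)$ and $\E(Y)$. If $\tau(0)=\tau(1)$, the effect in the stratum is this common value.

Otherwise, place the four cells $(x,z)$ at the corners of a square. If the two cells on a side have different outcome means, the mean for that side determines the ratio of their probabilities. Two opposite sides cannot both have equal means at their ends, since that would give $\tau(0)=\tau(1)$. If at most one side has equal means, three ratios determine $p(x,z)$. If two adjacent sides do, three cells share a mean and the fourth has a different one. Then $\E(Y)$ determines the probability of the fourth cell, the ratios determine its two neighbours, and the total determines the last. In each case the effect in the stratum is recovered. \qed

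\subsection{Arrows between missingness indicators}
\begin{proof}[Proof of Proposition \ref{arrows}]
The preceding proofs use the graph only through Lemmas \ref{basic} and \ref{real}. Lemma \ref{basic} still holds, since every non-empty subset of $I$ is connected and $g_B$ depends only on $v_{\pa(B)}$. We reprove Lemma \ref{real}.

Fix a non-empty $A\subseteq I$, a sign $e$, and $\pm1$-valued functions $f_b(v_b)$ for $b\in\pa(A)$. Let $A^*$ index the indicators of $A$ and all indicators ancestral to them. For $i\in A^*\setminus A$, let $M_{n(i)}$ be a child of $M_i$ on a shortest directed path to the indicators of $A$. For $b\in\pa(A)$, choose $n'(b)\in A^*$ with $b\to M_{n'(b)}$. Let $\bm W$ carry signs $(\omega_j)_{j\in I}$, uniform subject to $\prod_{j\in A^*}\omega_j=e$, and set
\[
\zeta_j=\omega_j\prod_{i:\,n(i)=j}\zeta_i\prod_{b:\,n'(b)=j}f_b(v_b).
\]
For fixed $v$, the map $\omega\mapsto\zeta$ is bijective on $\{\pm1\}^I$, and the constraint becomes $\zeta_A=e\prod_bf_b$. Thus $\P(\zeta\mid v)=2^{-|I|}(1+e\,\zeta_A\prod_bf_b)$.

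The products $\prod_bf_b$ span all functions of $v_{\pa(A)}$. Letting $\bm W$ also select among these mechanisms and the uniform one, we obtain
\[
\P(\zeta\mid v)=2^{-|I|}\Bigl(1+\sum_{\emptyset\ne A\subseteq I}c_A\zeta_A\Bigr)
\]
for arbitrary small functions $c_A(v_{\pa(A)})$. Then $2^{|B|}g_B=1+\sum_{\emptyset\ne A\subseteq B}c_A$ for $B\subseteq I$. This equals $\varphi_B$ on taking $c_A=\sum_{B\subseteq A}(-1)^{|A\setminus B|}\varphi_B$.
\end{proof}

\end{document}
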